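\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{conda}{Condition A}
\newtheorem*{condb}{Condition B}
\newtheorem*{condc}{Condition C}
\newtheorem*{condd}{Condition D}
\newtheorem*{conde}{Condition E}
\newtheorem*{condr}{Condition R}

\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\ave}{ave}
\newcommand{\wh}{\widehat}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}
\newcommand{\fnorm}[1]{\|#1\|_{\rm F}}
\newcommand{\xid}{\xi_{\rm ideal}}
\newcommand{\Dm}{\Delta_{\min}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\X}{\mathscr{X}}

\title{An Averaging Proof of Linear Convergence\\ for Discrete Structure Recovery}
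\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the general convergence theorem of Gao and Zhang for iterative recovery of discrete structures. The proof averages one inequality over the mistakes that the ideal error does not already count. Under the original hypotheses, it improves the coefficients of the error recursion from $(2,1/2)$ to $(1,4/9)$, and we show that neither new coefficient can be lowered. The argument also merges the three conditions on the error terms into one. As an illustration, we use this condition to prove local convergence of Lloyd's algorithm under a separation that is logarithmic in the number of clusters.
\end{abstract}

\section{Introduction}

Many statistical problems ask for a vector of labels $z^*=(z_1^*,\dots,z_p^*)$ in the presence of an unknown continuous parameter $B^*$. Clustering, ranking, variable selection and synchronization all have this form. A natural method alternates between fitting the parameter and updating each label, as Lloyd's algorithm \cite{lloyd} does for clustering.

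Gao and Zhang \cite{gz} analyzed this method in a general framework. Their main result (Theorem 3.1 of \cite{gz}) says that, under five conditions, the iterates satisfy
\begin{equation}\label{eq:gz}
\ell(z^{(t)},z^*)\le 2\xid(\delta)+\frac12\,\ell(z^{(t-1)},z^*)\qquad\text{for all }t\ge1
\end{equation}
with high probability. Here $\ell$ is a weighted count of wrong labels, and $\xid(\delta)$ bounds the loss of one update started at the truth. Their proof bounds the indicator of each possible mistake by a union bound and Markov's inequality, and then sums over all coordinates and all labels. The new loss $\ell(z^{(t)},z^*)$ reappears on the right side and is absorbed into the left, which doubles the ideal error.

The purpose of this paper is to give a more direct proof. We set aside the mistakes that $\xid(\delta)$ counts. At each remaining mistake, a normalized remainder must exceed $\delta/2$. On the other hand, by the Cauchy--Schwarz inequality, the hypotheses keep its \emph{average} below $\delta/2$ on any set of weight greater than $\frac49\ell(z^{(t-1)},z^*)$. The remaining mistakes therefore cannot weigh that much, and so
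\begin{equation}\label{eq:main}
\ell(z^{(t)},z^*)\le \xid(\delta)+\frac49\,\ell(z^{(t-1)},z^*)\qquad\text{for all }t\ge1.
\end{equation}
A single average thus replaces the indicator bounds, the double sum and the absorption step. The complete argument is in Section \ref{sec:pf-main}. It loses nothing, since both coefficients in \eqref{eq:main} are best possible.

The closest earlier work is \cite{gz} itself. From it we take the framework, the error decomposition, the final induction, and the idea of applying Condition B below to a set of mistakes whose size is bounded by its loss. That paper builds on the analysis of Lloyd's algorithm by Lu and Zhou \cite{lz}. The shortest variant of its proof that we know is due to Braun, Tyagi and Biernacki \cite[Theorem 1]{btb}. They follow the same route through indicators and Markov's inequality, and they already obtain the coefficient $1$ for the ideal error. However, they avoid absorption by assuming a coordinatewise bound in place of Condition B, so their result does not contain \eqref{eq:gz}. Related guarantees for particular models appear in \cite{cz,lx,hl}. The averaging step is an instance of the standard first moment method.

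\medskip
\noindent\emph{Organization.} Section \ref{sec:model} recalls the model and the algorithm. Section \ref{sec:con} states the conditions and the convergence theorem. Section \ref{sec:gmm} treats clustering as an example, and Section \ref{sec:disc} comments on the scope of the argument. Proofs are collected in Section \ref{sec:pf}.

\medskip
\noindent\emph{Notation.} Let $[k]=\{1,\dots,k\}$. The symbol $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $\fnorm{\cdot}$ is the Frobenius norm. The columns of a matrix $A$ indexed by $T$ form the matrix $A_T$. We set $0/0=0$ and $x/0=\infty$ for $x>0$. Results of \cite{gz} are numbered as in its arXiv version.

\section{The Framework of Models and Algorithms}\label{sec:model}

We use the setting of \cite{gz}. The data $(X,Y)$ obey $\E(Y|X)=\X_{z^*}(B^*)$, where $z^*\in[k]^p$ and $B^*\in\mathcal B_{z^*}$. For each $z$, the map $\X_z$ is linear on the space $\mathcal B_z$ and may depend on $X$. Coordinate $j$ has a local statistic
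\[
T_j=\mu_j(B^*,z_j^*)+\epsilon_j\in\mathbb R^d,\qquad \E(\epsilon_j|X)=0,
\]
and a known function $\nu_j$ stands in for $\mu_j$. For every $z$, fix a least-squares fit
\[
\wh B(z)\in\argmin_{B\in\mathcal B_z}\|Y-\X_z(B)\|^2 .
\]
From an initializer $z^{(0)}$, which may depend on the data, the algorithm computes
\begin{equation}\label{eq:alg}
z_j^{(t)}\in\argmin_{b\in[k]}\|T_j-\nu_j(\wh B(z^{(t-1)}),b)\|^2,\qquad j\in[p],\ t\ge1.
\end{equation}
Ties may be broken in any way.

\section{Convergence Analysis}\label{sec:con}

All definitions and Conditions A--E below are those of \cite{gz}. We omit the argument that always equals the true label, so our $F_j(b;z)$ is their $F_j(z_j^*,b;z)$, and similarly for $G_j$, $H_j$ and $\Delta_j$.

\paragraph{Loss Function}
The weight of the label $b$ at coordinate $j$, and the loss of $z$, are
\[
w_j(b)=\|\mu_j(B^*,b)-\mu_j(B^*,z_j^*)\|^2,\qquad \ell(z,z^*)=\sum_{j=1}^p w_j(z_j).
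\]
Every wrong label has weight at least $\Dm^2=\min_j\min_{a\ne b}\|\mu_j(B^*,a)-\mu_j(B^*,b)\|^2$.

\paragraph{Error Decomposition}
When \eqref{eq:alg} compares $b$ with $z_j^*$ at a parameter value $B$, half the difference of the squared distances is the sum of a signal part and a noise part,
\begin{align*}
M_j(B,b)&=\tfrac12\|\mu_j(B^*,z_j^*)-\nu_j(B,b)\|^2-\tfrac12\|\mu_j(B^*,z_j^*)-\nu_j(B,z_j^*)\|^2,\\
N_j(B,b)&=\iprod{\epsilon_j}{\nu_j(B,z_j^*)-\nu_j(B,b)}.
\end{align*}
The margin is $\Delta_j(b)^2=2M_j(B^*,b)$, assumed nonnegative as in \cite{gz}. The three error terms are increments of $M_j$ and $N_j$:
\begin{align*}
F_j(b;z)&=N_j(\wh B(z^*),b)-N_j(\wh B(z),b),\\
G_j(b;z)&=M_j(\wh B(z^*),b)-M_j(\wh B(z),b),\\
H_j(b)&=M_j(B^*,b)-M_j(\wh B(z^*),b).
\end{align*}
Call $R_j=F_j+G_j+H_j$ the remainder. The increments telescope, so
\begin{multline}\label{eq:id}
\tfrac12\|T_j-\nu_j(\wh B(z),b)\|^2-\tfrac12\|T_j-\nu_j(\wh B(z),z_j^*)\|^2\\
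=\tfrac12\Delta_j(b)^2+N_j(\wh B(z^*),b)-R_j(b;z).
\end{multline}
We say that a pair $(j,b)$ with $b\ne z_j^*$ is \emph{charged} if $N_j(\wh B(z^*),b)\le-\frac{1-\delta}{2}\Delta_j(b)^2$. The ideal error is
\[
\xid(\delta)=\sum_{(j,b)\text{ charged}}w_j(b).
\]

\paragraph{Conditions for Convergence}
Fix $\tau,\delta>0$. We have cleared the denominator $\ell(z,z^*)$ from the first two conditions.

\begin{conda}
Every $z$ with $\ell(z,z^*)\le\tau$ satisfies
\[
\sum_{j=1}^p\max_{b\ne z_j^*}\frac{w_j(b)F_j(b;z)^2}{\Delta_j(b)^4}\le\frac{\delta^2}{256}\,\ell(z,z^*).
\]
\end{conda}
\begin{condb}
Every $z$ with $\ell(z,z^*)\le\tau$ and every $T\subset[p]$ satisfy
\[
\sum_{j\in T}\max_{b\ne z_j^*}\frac{w_j(b)G_j(b;z)^2}{\Delta_j(b)^4}\le\frac{\delta^2}{256}\left(1+\frac{4\Dm^2|T|}{\tau}\right)\ell(z,z^*).
\]
\end{condb}
\begin{condc}
$|H_j(b)|\le\frac{\delta}{4}\Delta_j(b)^2$ for all $j\in[p]$ and $b\ne z_j^*$.
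\end{condc}
\begin{condd}
$\xid(\delta)\le\tau/4$.
\end{condd}
\begin{conde}
$\ell(z^{(0)},z^*)\le\tau$.
\end{conde}

\paragraph{Convergence Guarantee}
The following statement contains Theorem 3.1 of \cite{gz}.

\begin{thm}\label{thm:main}
On the event that Conditions A--E hold,
\[
\ell(z^{(t)},z^*)\le \xid(\delta)+\frac49\,\ell(z^{(t-1)},z^*)\qquad\text{for all }t\ge1.
\]
In particular, if the five conditions fail with probabilities at most $\eta_1,\dots,\eta_5$, then both \eqref{eq:main} and \eqref{eq:gz} hold with probability at least $1-\sum_{i=1}^5\eta_i$.
\end{thm}

Iterating gives $\ell(z^{(t)},z^*)\le\frac95\xid(\delta)+(4/9)^t\tau$, whereas the limiting bound from \eqref{eq:gz} is $4\xid(\delta)$. The recursion cannot be improved in this generality.

\begin{proposition}\label{prop:sharp}
If Theorem \ref{thm:main} is true with nonnegative universal constants $(c_1,c_2)$ in place of $(1,4/9)$, then $c_1\ge1$ and $c_2\ge4/9$.
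\end{proposition}

The proof of Theorem \ref{thm:main} uses Conditions A, B and C only to bound one average. When the margins are positive, they can therefore be replaced by the following consequence of them.

\begin{condr}
All margins $\Delta_j(b)^2$ with $b\ne z_j^*$ are positive, and
\[
\frac1W\sum_{j\in S}w_j(b_j)\frac{R_j(b_j;z)}{\Delta_j(b_j)^2}\le\frac\delta2,\qquad\text{where }W=\sum_{j\in S}w_j(b_j),
\]
for all $z$, all $S\subset[p]$ and all labels $b_j\ne z_j^*$ such that $\ell(z,z^*)\le\tau$ and $W>\frac49\ell(z,z^*)$.
\end{condr}

\begin{thm}\label{thm:R}
Inequality \eqref{eq:main} also holds on the event that Conditions R, D and E hold.
\end{thm}

\section{Clustering in Gaussian Mixture Model}\label{sec:gmm}

This section is not needed for Theorem \ref{thm:main}. It shows what Condition R gains in the first example of \cite{gz}. Let $Y_j=\theta^*_{z_j^*}+\epsilon_j$ for $j\in[p]$, with $k\ge2$ distinct centers and independent $\epsilon_j\sim\mathcal N(0,I_d)$. Take $T_j=Y_j$, $B=(\theta_1,\dots,\theta_k)$ and $\mu_j(B,b)=\nu_j(B,b)=\theta_b$. The fitted center $\wh\theta_b(z)$ is the mean of the $Y_j$ with $z_j=b$, so \eqref{eq:alg} is Lloyd's algorithm. Here $w_j(b)=\Delta_j(b)^2=\|\theta_b^*-\theta^*_{z_j^*}\|^2$.

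\subsection{Conditions}

Condition A sums over all $p$ coordinates, which brings in the norm of the whole noise matrix $\cE=(\epsilon_1,\dots,\epsilon_p)$. For Condition R, its small submatrices suffice.

\begin{lemma}\label{lem:R}
Let $n\ge1$ be an integer such that each true cluster has at least $n$ points, and let $0<\gamma\le1/7$. If
\begin{equation}\label{eq:sub}
\max_{|T|\le n}\|\cE_T\|\le\gamma\sqrt n\,\Dm,
\end{equation}
then Condition R holds with $\tau=\gamma^2n\Dm^2$ and $\delta=12\gamma$.
\end{lemma}

We work in the regime where, for a constant $\alpha>0$,
\begin{equation}\label{eq:regime}
\frac{\Dm^2}{\log k+kd/p}\to\infty,\qquad \frac pk\to\infty,\qquad \min_{a\in[k]}|\{j:z_j^*=a\}|\ge\frac{\alpha p}{k}.
\end{equation}
The next bound is Lemma 4.2 of \cite{gz}. We include a short proof.

\begin{lemma}\label{lem:ideal}
Under \eqref{eq:regime}, if $\delta\to0$, then $\xid(\delta)\le p\exp(-(1+o(1))\Dm^2/8)$ except on an event of probability at most $e^{-\Dm}$.
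\end{lemma}

\subsection{Convergence}

\begin{thm}\label{thm:gmm}
Under \eqref{eq:regime}, let $\ell(z^{(0)},z^*)$ be bounded, with probability at least $1-\eta$, by a deterministic sequence of order $o(p\Dm^2/k)$. Then, with probability at least $1-\eta-e^{-\Dm}-p^{-1}$,
\[
\ell(z^{(t)},z^*)\le p\exp\left(-(1+o(1))\frac{\Dm^2}{8}\right)+\frac49\,\ell(z^{(t-1)},z^*)\qquad\text{for all }t\ge1.
\]
\end{thm}

Theorem 4.1 of \cite{gz} has the same initialization and the same probability, but requires $\Dm^2/(k^2(1+kd/p))\to\infty$. Lu and Zhou \cite{lz} use that separation too, with a different initialization condition. For the EM algorithm, local convergence under logarithmic separation is known \cite{kc,sn}, and Bing, Kong and Li \cite{bkl} obtain a misclustering rate $\exp(-c\Dm^2)$.

\subsection{Initialization}

Theorem \ref{thm:gmm} is a local result. The spectral initializer of \cite[Proposition 4.1]{gz}, with a constant-factor approximation of $k$-means, is shown there to have loss $O(k(p+d))$ up to relabeling, with high probability, when $\Dm^2/(k^2(1+d/p))\to\infty$. It then meets our requirement. We do not claim an efficient initializer under \eqref{eq:regime} alone.

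\section{Discussion}\label{sec:disc}

We close with two comments on scope.
\begin{enumerate}
\item \emph{What is simplified.} The proof of \eqref{eq:gz} in \cite{gz} is already elementary and takes about a page. Ours reduces its estimates to one average and makes them sharp. Most of the length of \cite{gz} goes into checking the conditions in particular models, and we have revisited that work only for clustering.
\item \emph{Other scores.} The linear model and the squared distance enter our proof only through \eqref{eq:id}. The argument therefore applies to any coordinatewise minimization whose score differences are written as a margin, plus an ideal noise term, minus a remainder.
\end{enumerate}

\section{Proofs}\label{sec:pf}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pf-main}

Fix $t\ge1$ and assume that $L=\ell(z^{(t-1)},z^*)\le\tau$. We evaluate $w_j,\Delta_j,F_j,G_j,H_j,R_j$ at $b=z_j^{(t)}$ and $z=z^{(t-1)}$. Let
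\[
S=\{j:\ w_j>0\text{ and }(j,z_j^{(t)})\text{ is not charged}\},\qquad W=\sum_{j\in S}w_j .
\]
Then $\ell(z^{(t)},z^*)\le\xid(\delta)+W$. For $j\in S$, the left side of \eqref{eq:id} is nonpositive by \eqref{eq:alg}, and the pair is not charged, so $R_j>\frac\delta2\Delta_j^2$.\footnote{In particular $\Delta_j^2>0$ on $S$: if $\Delta_j^2=0<w_j$, Conditions A--C would force $R_j=0$.}

Suppose that $W>\frac49L$, and write $\ave(x_j)=W^{-1}\sum_{j\in S}w_jx_j$. Since $\Dm^2|S|\le W$ and $L\le\tau$, Condition A and Condition B with $T=S$ give
\[
\ave\left(\frac{F_j^2}{\Delta_j^4}\right)\le\frac{\delta^2}{256}\cdot\frac LW,\qquad
\ave\left(\frac{G_j^2}{\Delta_j^4}\right)\le\frac{\delta^2}{256}\left(\frac LW+4\right).
\]
An average is at most the root mean square. Together with Condition C and $L/W<9/4$, this yields
\begin{equation}\label{eq:key}
\frac\delta2<\ave\left(\frac{F_j+G_j+H_j}{\Delta_j^2}\right)\le\frac{\delta}{16}\cdot\frac32+\frac{\delta}{16}\cdot\frac52+\frac\delta4=\frac\delta2,
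\end{equation}
a contradiction. Hence $\ell(z^{(t)},z^*)\le\xid(\delta)+\frac49L$.

By Condition D this bound is at most $\tau$, so induction from Condition E covers every $t$. The five conditions hold together with probability at least $1-\sum_i\eta_i$. \qed

\subsection{Other Proofs in Section \ref{sec:con}}

\begin{proof}[Proof of Theorem \ref{thm:R}]
Repeat the proof above, taking the upper bound in \eqref{eq:key} directly from Condition R.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
We give two examples in which Conditions A--E hold surely. Both use the labels $\{0,1\}$, with $d=1$, $\delta=1/2$, $z^*=(0,\dots,0)$, $\mathcal B_z=\mathbb R$, $B^*=0$ and $\mu_j(B,b)=b$. Thus $\ell$ is the Hamming loss and $\Dm=1$. Let $Y$ be uniform on $\{-1,1\}$ and let $T_j=Y$. Writing $\mathbf 1=(1,\dots,1)$, set $\X_{\mathbf 1}(B)=B/2$ and $\X_z(B)=B$ for $z\ne\mathbf 1$. Then $\wh B(\mathbf 1)=2Y$, and $\wh B(z)=Y$ otherwise.

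For $c_1$, take $p=1$, $\nu_1=\mu_1$, $z^{(0)}=z^*$ and $\tau=4$. All error terms vanish and $\xid(\delta)\le1$. When $Y=1$ we have $\ell(z^{(1)},z^*)=1$, so $c_1\ge1$.

For $c_2$, take $z^{(0)}=\mathbf 1$, $\tau=p$ and an integer $m$ with $1\le m<4p/9$. Let $\nu_j(0,b)=b$, so that $\Delta_j(1)^2=1$, and let $\nu_j(-B,b)=-\nu_j(B,b)$ for $B\ne0$. For $r\in\{1,2\}$, with $u=\nu_j(r,0)$ and $v=\nu_j(r,1)$, we have
\[
\big(M_j(rY,1),\,N_j(rY,1)\big)=\big(\tfrac12(v^2-u^2),\,u-v\big).
\]
This pair is not random, and we may give it any value whose second entry is nonzero. Put $f=\frac1{32}\sqrt{p/m}$ and $g=\frac1{32}\sqrt{p/m+4}$. Since $f+g>\frac18$, we can choose $0<\kappa<\min(f+g-\frac18,\frac14)$. Give the pair the value $(\frac38-g,\ \kappa-\frac14-f)$ when $r=2$ and $j\le m$, and the value $(\frac38,\ \kappa-\frac14)$ in all other cases.

Then $H_j=\frac18=\frac\delta4$ and $\xid(\delta)=0$. Also $(F_j,G_j)=(f,g)$ when $z=\mathbf 1$ and $j\le m$, and both terms vanish otherwise. Conditions A and B follow from
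\[
mf^2=\frac{p}{1024},\qquad |T\cap[m]|\,g^2\le\frac{p+4|T|}{1024}.
\]
For $z=\mathbf 1$, $b=1$ and $j\le m$, the right side of \eqref{eq:id} equals $\frac18+\kappa-f-g<0$. Hence $\ell(z^{(1)},z^*)\ge m$, which forces $c_2\ge m/p$. Let $m/p$ tend to $4/9$.
\end{proof}

\subsection{Proofs in Section \ref{sec:gmm}}

\begin{proof}[Proof of Lemma \ref{lem:R}]
Fix $z$ with $L=\ell(z,z^*)\le\gamma^2n\Dm^2$. It has $h\le L/\Dm^2\le n/2$ wrong labels, so its cluster sizes satisfy $n_a(z)\ge n/2$. Put
\[
\bar\epsilon_a=\wh\theta_a(z^*)-\theta_a^*,\qquad D_a=\wh\theta_a(z)-\wh\theta_a(z^*),\qquad D=(D_1,\dots,D_k).
\]
The vector $\bar\epsilon_a$ is the average of the noise means over all $n$-subsets of the true cluster $a$. Hence $\|\bar\epsilon_a\|\le\gamma\Dm$ by \eqref{eq:sub}.

We first bound $D$. Let $u_a\in\mathbb R^p$ have entries $u_{aj}=\mathbf 1_{\{z_j=a\}}-\mathbf 1_{\{z_j^*=a\}}$. The residuals $Y_j-\wh\theta_a(z^*)$ sum to zero over the true cluster $a$, so
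\[
n_a(z)D_a=\sum_ju_{aj}\big(Y_j-\wh\theta_a(z^*)\big)=\sum_ju_{aj}\big(\theta^*_{z_j^*}-\theta_a^*-\bar\epsilon_a\big)+\cE u_a .
\]
A mislabeled point $j$ enters the last sum for $a=z_j$ and for $a=z_j^*$, with total norm at most $\sqrt{w_j(z_j)}+2\gamma\Dm\le2w_j(z_j)/\Dm$. Each $u_a$ has at most $n$ nonzero entries, and $\sum_a\|u_a\|^2=2h$. Therefore
\[
\fnorm D\le\frac2n\left(\frac{2L}{\Dm}+\gamma\Dm\sqrt{2nh}\right)\le7\gamma\sqrt{L/n}\le\gamma\Dm .
\]

It follows that $U_a=\wh\theta_a(z)-\theta_a^*$ has norm at most $2\gamma\Dm$. For $a=z_j^*$ and $b\ne a$,
\begin{align*}
R_j(b;z)&=\iprod{\epsilon_j}{D_b-D_a}+\iprod{\theta_a^*-\theta_b^*}{U_b}+\tfrac12\|U_a\|^2-\tfrac12\|U_b\|^2\\
&\le\sqrt2\,\|D^T\epsilon_j\|+3\gamma\,w_j(b).
\end{align*}
Now take $S$, $b_j$ and $W>\frac49L$ as in Condition R. Cutting $S$ into blocks of size at most $n$, as is customary for restricted isometries, gives $\|\cE_S\|^2\le\gamma^2\Dm^2(n+|S|)$. By the Cauchy--Schwarz inequality and $\Dm^2|S|\le W$,
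\[
\Big(\sqrt2\sum_{j\in S}\|D^T\epsilon_j\|\Big)^2\le2|S|\,\|\cE_S\|^2\fnorm D^2\le98\gamma^4W(L+\gamma^2W)\le9\gamma^2W^2 .
\]
Thus $\sum_{j\in S}R_j(b_j;z)\le6\gamma W$. Since $w_j(b)=\Delta_j(b)^2$, this is Condition R.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ideal}]
Fix $j$ and $b\ne a=z_j^*$, and let $w=w_j(b)$. The vector $v=\wh\theta_a(z^*)-\wh\theta_b(z^*)-\epsilon_j/n_a(z^*)$ is independent of $\epsilon_j$. Its law is $\mathcal N(\theta_a^*-\theta_b^*,s^2I_d)$ with $s^2\le2k/(\alpha p)$, and $N_j(\wh B(z^*),b)\ge\iprod{\epsilon_j}{v}$. Since $\E e^{-\iprod{\epsilon_j}{v}/2}=\E e^{\|v\|^2/8}$, the Chernoff bound gives
\[
\mathbb P\big((j,b)\text{ is charged}\big)\le\Big(1-\frac{s^2}4\Big)^{-d/2}\exp\left(-\frac{(1-\delta)w}{4}+\frac{w}{8-2s^2}\right)=e^{-(1+o(1))w/8}.
\]
The $o(1)$ is uniform in $(j,b)$, because $s^2\to0$, $ds^2=o(\Dm^2)$ and $w\ge\Dm^2$. Multiply by $w$ and sum over the fewer than $pk$ pairs. As $\Dm\to\infty$ and $\log k=o(\Dm^2)$, we get $\E\,\xid(\delta)\le pe^{-(1+o(1))\Dm^2/8}$. Markov's inequality at the level $e^{\Dm}\E\,\xid(\delta)$ gives the claim.
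\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gmm}]
Let $n=\lceil\alpha p/k\rceil$. Each true cluster has at least $n$ points, so $1\le n\le p/2$. A $d\times n$ matrix of independent standard Gaussians has norm greater than $\sqrt d+\sqrt n+x$ with probability at most $e^{-x^2/2}$ \cite[Theorem II.13]{ds}. Apply this to every $\cE_T$ with $|T|=n$, taking $x^2=4\log\binom pn\le4n\log(ek/\alpha)$. Outside an event of probability at most $\binom pn^{-1}\le p^{-1}$,
\[
\max_{|T|\le n}\frac{\|\cE_T\|}{\sqrt n}\le q,\qquad\text{where }q=1+\sqrt{\frac{kd}{\alpha p}}+2\sqrt{\log\frac{ek}{\alpha}}=o(\Dm).
\]
Choose a deterministic $\gamma\to0$ so slowly that $\gamma\Dm\ge q$ and that $\tau=\gamma^2n\Dm^2$ exceeds the assumed bound on the initial loss. Set $\delta=12\gamma$.

For large $p$, Lemma \ref{lem:R} gives Condition R with probability at least $1-p^{-1}$, and Condition E holds with probability at least $1-\eta$. On the event of Lemma \ref{lem:ideal} we have $\xid(\delta)=o(p/k)$, while $\tau\ge n\ge\alpha p/k$, so Condition D holds there. Apply Theorem \ref{thm:R} on the intersection of these three events.
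\end{proof}

\end{document}
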